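\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,array,enumitem}
\usepackage[ruled]{algorithm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SA}{\mathsf{SA}(2,\mathbb{Z})}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\sgmG}{\langle\mathcal{G}\rangle}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bzer}{\boldsymbol{0}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Identity Problem in the special affine group: a short proof]{A short proof that the Identity Problem in the special affine group of $\Z^2$ is NP-complete}
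\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{matrix semigroup, special affine group, Identity Problem, Group Problem, invariant cone}

\begin{abstract}
We study finitely generated subsemigroups of $\SA=\Z^2\rtimes\SL(2,\Z)$. Dong (2023) proved that it is NP-complete to decide whether such a semigroup contains the identity, and whether it is a group. We give a short proof of this theorem. Like the original, it starts from the theorem of Bell, Hirvensalo and Potapov for $\SL(2,\Z)$. From there it needs only plane convexity and linear programming. When the linear parts form a group, this group preserves the closed cone spanned by the translations in the semigroup. Outside an easy commutative case, the Group Problem then becomes a sign test along at most four rays.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Algorithmic problems for matrix semigroups}
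Let $\mG$ be a finite non-empty subset of a fixed group of integer matrices, with entries written in binary. Write $\sgmG$ for the semigroup of non-empty products of elements of $\mG$. Membership in matrix semigroups and groups is undecidable in general, by work of Markov~\cite{Mar47} and Mikhailova~\cite{Mik66}. Choffrut and Karhum\"aki~\cite{CK05} singled out two more special questions.
\begin{enumerate}[label=\roman*.]
\item \emph{(Identity Problem)} Is the identity matrix in $\sgmG$?
\item \emph{(Group Problem)} Is $\sgmG$ a group?
\end{enumerate}
Their difficulty depends on the dimension. They are NP-complete in $\SL(2,\Z)$~\cite{BHP17,BHP24} and undecidable in $\SL(4,\Z)$~\cite{BP10}. To our knowledge, their decidability in $\SL(3,\Z)$ is open.

\subsection*{The Special Affine group $\SA$}
Between $\SL(2,\Z)$ and $\SL(3,\Z)$ lies the group $\SA$ of matrices
\[
(A,\ba)\coloneqq\begin{pmatrix}A&\ba\\0&1\end{pmatrix},\qquad A\in\SL(2,\Z),\ \ba\in\Z^2,
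\]
which multiply by the rule $(A,\ba)(B,\bb)=(AB,A\bb+\ba)$. We call $A$ the \emph{linear part} of $(A,\ba)$, and we call the elements $(I,\ba)$ \emph{translations}. The identity is $e=(I,\bzer)$.

Dong~\cite[Theorem~3.5]{Don25} showed that both problems are NP-complete in $\SA$. His proof, the only one we know of, first reduces to the case where the linear parts of the elements of $\sgmG$ form a group $G$. An effective Tits alternative separates the groups $G$ with a non-abelian free subgroup from the virtually solvable ones. The latter fall into six classes, which are obtained using a theorem of Swan and recognized by computing the multiplicative relations among commuting matrices. Each of the seven resulting cases has its own argument.

We prove the same theorem with none of these tools. The key point is that $G$ preserves the closed convex cone spanned by the translations in $\sgmG$. If $\sgmG$ is not a group, this cone is a sector, and $G$ fixes its boundary rays. One computation along such a ray then gives an explicit criterion. Table~\ref{tbl:compare} compares the two proofs. Both take the theorem for $\SL(2,\Z)$ as given.

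\begin{table}[ht]
\centering\small
\begin{tabular}{|>{\raggedright\arraybackslash}m{4.5cm}|>{\raggedright\arraybackslash}m{5.9cm}|>{\raggedright\arraybackslash}m{3.7cm}|}
\hline
The group $G$ & Treatment in \cite{Don25} & Treatment here\\
\hline\hline
has a non-abelian free subgroup & two limit lemmas and four arrangements of eigenlines (\S4) & no fixed ray\\
\hline
has torsion, or is infinite cyclic with a generator of trace $\le-2$ & three separate constructions (\S\S5.2, 5.3, 5.5) & no fixed ray\\
\hline
is cyclic with a generator of trace $\ge3$ & nine cells, roots of the generators, and an induction on words (\S5.6) & sign test\\
\hline
is infinite cyclic with a generator of trace $2$ & a cited algorithm for the Heisenberg group (\S5.4) & the same sign test, or a linear program\\
\hline
is trivial & a linear program (\S5.1) & the same linear program\\
\hline
\end{tabular}
\medskip
\caption{The two proofs compared.}\label{tbl:compare}
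\end{table}

Several ingredients are borrowed. From~\cite{Don25} we take the reduction to the case where $G$ is a group, and the idea of reaching the identity by positive combinations of translations. The two-generator products and the ratios used in Section~\ref{sec:criterion} also occur, for generators of trace at least $3$, in~\cite[\S5.6]{Don25}. The first step of Lemma~\ref{lem:cone} is standard; compare Shafrir~\cite[Proposition~2]{Sha24} and Bodart, Ciobanu and Metcalfe~\cite[Proposition~19]{BCM24}. The latter paper also relates the Identity Problem to orders on groups of affine maps of the line. Logarithms, which we use in Section~\ref{sec:comm}, are a usual tool for unipotent matrices; see~\cite{Don24}. Finally, convexity and half-space arguments are familiar for subsemigroups of Lie groups~\cite{BJKS82,Law87,AV20}, and our use of the cone is in that spirit.

\section{Preliminaries}\label{sec:prelim}

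\subsection*{Semigroups and groups}
The next lemma is well known; part (ii) is attributed in~\cite{Don25} to~\cite{BP10}.

\begin{lem}\label{lem:basic}
Let $X$ be a non-empty subset of a group with identity $e$.
\begin{enumerate}[label=(\roman*)]
\item The semigroup $\langle X\rangle$ is a group if and only if the monoid $\langle X\rangle\cup\{e\}$ is a group.
\item We have $e\in\langle X\rangle$ if and only if $\langle Y\rangle$ is a group for some non-empty $Y\subseteq X$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If either set is a group, then $e=gg^{-1}\in\langle X\rangle$ for $g\in X$, so the two sets coincide.

(ii) Suppose a non-empty product equals $e$, and let $Y$ be the set of its factors. Since $pgq=e$ implies $g^{-1}=qp$, the semigroup $\langle Y\rangle$ is a group. The converse is clear.
\end{proof}

\subsection*{Convexity and linear programming}
A finite system of linear equations and weak inequalities with rational coefficients has a rational solution whenever it has a real one. Its solvability is decidable in polynomial time~\cite{Kha79}.

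A \emph{sector} is the closed region of $\R^2$ swept out when a ray from the origin, the \emph{initial ray}, turns counterclockwise through an angle in $[0,\pi]$. Thus rays and half-planes are sectors. If a convex cone in $\R^2$ is not a linear subspace, then its closure is a sector. The initial ray of a sector $C$ is
\begin{equation}\label{eq:ray}
\{\bv\in C \mid \det(\bv,\bw)\ge0\text{ for all }\bw\in C\}.
\end{equation}

\subsection*{The group $\SL(2,\Z)$}
Apart from linear programming and textbook facts, we use only the following result.

\begin{thm}[Bell, Hirvensalo and Potapov~\cite{BHP17,BHP24}]\label{thm:BHP}
For finite subsets of $\SL(2,\Z)$ with entries in binary, both the Identity Problem and the Group Problem are NP-complete.
\end{thm}

\section{Overview of the decision procedure}\label{sec:overview}

We state two propositions and deduce the theorem from them. Their proofs occupy Sections~\ref{sec:comm} and~\ref{sec:rays}. From now on we fix
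\[
\mG=\{g_1,\dots,g_K\},\qquad g_i=(A_i,\ba_i),\qquad S\coloneqq\sgmG\cup\{e\},
\]
and we let $G$ be the monoid of linear parts of elements of $S$. By Lemma~\ref{lem:basic}(i), the Group Problem asks whether $S$ is a group. If it is, then so is its homomorphic image $G$.

Call $\mG$ \emph{commuting unipotent} if the $3\times3$ matrices $g_i$ commute pairwise and satisfy $(g_i-e)^3=0$. For example, every set of translations is commuting unipotent.

\begin{prop}\label{prop:comm}
If $\mG$ is commuting unipotent, one can decide in polynomial time whether $S$ is a group.
\end{prop}

For all other inputs we look at the rays fixed by $G$. An \emph{axis} is a non-zero vector $\bv\in\R^2$ such that $A_i\bv\in\R_{>0}\bv$ for all $i$. It is \emph{rational} if the line $\R\bv$ contains a non-zero integer vector, and \emph{irrational} otherwise. Let $\bv^\perp$ be $\bv$ turned counterclockwise through a right angle. In the basis $(\bv,\bv^\perp)$ of the plane, each $g\in S$ has a matrix of the form
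\begin{equation}\label{eq:tri}
\begin{pmatrix}\lambda(g)^{-1}&u(g)&x(g)\\0&\lambda(g)&y(g)\\0&0&1\end{pmatrix},\qquad\lambda(g)>0.
\end{equation}
Put
\[
\mu(g)\coloneqq\begin{cases}u(g)&\text{if $\bv$ is rational,}\\ \lambda(g)-1&\text{if $\bv$ is irrational.}\end{cases}
\]

\begin{defi}\label{def:obs}
An axis is an \emph{obstruction} if there is an index $k$ with $\mu(g_k)>0$ such that the function
\begin{equation}\label{eq:f}
f\coloneqq y-c\mu,\qquad\text{where } c\coloneqq y(g_k)/\mu(g_k),
\end{equation}
is non-negative at all of $g_1,\dots,g_K$ and positive at one of them at least.
\end{defi}

Multiplying $\bv$ by $s>0$ divides $y$ by $s$ and leaves $\lambda,u,\mu$ unchanged. So being an obstruction depends only on the ray $\R_{>0}\bv$.

\begin{prop}\label{prop:main}
Suppose that $G$ is a group and that $\mG$ is not commuting unipotent. Then $S$ is a group if and only if no axis is an obstruction.
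\end{prop}

\begin{algorithm}[ht]
\caption{A nondeterministic procedure for the Group Problem in $\SA$.}\label{alg:GP}
\begin{enumerate}[label=\arabic*.]
\item Guess and check a certificate that $G$ is a group. Reject if the check fails. (Theorem~\ref{thm:BHP})
\item If $\mG$ is commuting unipotent, answer by linear programming. (Proposition~\ref{prop:comm})
\item Otherwise choose $A_j\ne I$ and list the rays that it fixes. Reject if one of them is spanned by an axis that is an obstruction, and accept if not. (Proposition~\ref{prop:main})
\end{enumerate}
\end{algorithm}

\begin{thm}[Dong~\cite{Don25}]\label{thm:main}
For finite subsets of $\SA$ with entries in binary, both the Identity Problem and the Group Problem are NP-complete.
\end{thm}
\begin{proof}
The embedding $A\mapsto(A,\bzer)$ and Theorem~\ref{thm:BHP} give NP-hardness.

The two propositions show that Algorithm~\ref{alg:GP} has an accepting run exactly when $S$ is a group. (In Step~3, some $A_j\ne I$ exists because $\mG$ is not a set of translations.) Steps~1 and~2 take polynomial time, so it remains to consider Step~3.

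Let $\tau=\tr A_j$ and $D=\tau^2-4$. If $\tau<2$, then $A_j$ has no positive eigenvalue and fixes no ray. If $\tau=2$, it has one eigenline, which is rational. If $\tau\ge3$, it has two eigenlines, which are irrational because $D$ is not a square. So there are at most four rays to test, each spanned by an explicit vector over $\Q(\sqrt D)$. For each ray, the definitions of axis and obstruction ask for $O(K^2)$ signs. Each is the sign of a number obtained from $\sqrt D$ and the input entries by a bounded number of field operations. Such a number has the form $r+s\sqrt D$ with $r,s\in\Q$ of polynomial size, and its sign is determined by those of $r$, $s$ and $r^2-Ds^2$. Hence the Group Problem is in NP.

For the Identity Problem, guess a non-empty subset of $\mG$ and run Algorithm~\ref{alg:GP} on it. This is correct by Lemma~\ref{lem:basic}(ii).
\end{proof}

\section{Commuting unipotent generators}\label{sec:comm}

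\begin{proof}[Proof of Proposition~\ref{prop:comm}]
The monoid $S$ is a group if and only if $g_1\cdots g_K$ has an inverse in $S$. By commutativity, this means that $g_1^{n_1}\cdots g_K^{n_K}=e$ for some integers $n_i\ge1$. The rational matrices
\[
L_i\coloneqq\log g_i=(g_i-e)-\tfrac12(g_i-e)^2
\]
are nilpotent and commute, so $g_1^{n_1}\cdots g_K^{n_K}=\exp(\sum_i n_iL_i)$. The exponential is injective on nilpotent matrices. Thus $S$ is a group if and only if the system
\[
n_1L_1+\dots+n_KL_K=0,\qquad n_1,\dots,n_K\ge1,
\]
has an integer solution. A rational solution suffices, since we can clear denominators. So this is a linear program.
\end{proof}

\section{Invariant rays}\label{sec:rays}

This section proves Proposition~\ref{prop:main}. We assume throughout that $G$ is a group, and we consider the additive monoid
\[
T\coloneqq\{\bt\in\Z^2\mid(I,\bt)\in S\}.
\]

\subsection{The cone of translations}

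\begin{lem}\label{lem:cone}
If $S$ is not a group, then $T\ne\{\bzer\}$, and there is an axis for which $y(h)\ge0$ for every translation $h\in S$.
\end{lem}
\begin{proof}
Let $C_0$ be the cone of non-negative real combinations of elements of $T$, and let $C$ be its closure.

\emph{Step 1: $C$ is a sector.} Take $g\in S$ with $g^{-1}\notin S$. Since $G$ is a group, there is $h\in S$ such that $gh$ is a translation $(I,\bt)$. Then $-\bt\notin T$, because $g^{-1}=h\cdot(I,-\bt)$. In particular $\bt\ne\bzer$, so $T\neq\{\bzer\}$.

Suppose that $-\bt\in C_0$. Then $-\bt$ is a non-negative combination of finitely many elements of $T$, and the coefficients can be taken rational. So $-m\bt\in T$ for some integer $m\ge1$, and $-\bt=(m-1)\bt+(-m\bt)\in T$, a contradiction. Hence $C_0$ contains $\bt$ but not $-\bt$. It is not a subspace, so $C$ is a sector.

\emph{Step 2: $G$ preserves $C$.} Given $A\in G$, choose elements $(A,\ba)$ and $(A^{-1},\bb)$ of $S$. For all $\bt\in T$ and $n\ge1$,
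\[
(A,\ba)\,(I,\bt)^n\,(A^{-1},\bb)=(I,\ nA\bt+A\bb+\ba)\in S.
\]
So $A\bt+\frac1n(A\bb+\ba)\in C$, and letting $n\to\infty$ gives $A\bt\in C$. Thus $AC\subseteq C$. The same holds for $A^{-1}$, so $AC=C$.

\emph{Step 3: the axis.} Every $A\in G$ preserves both $C$ and the form $\det(\cdot,\cdot)$. It therefore maps the initial ray~\eqref{eq:ray} onto itself, and any non-zero $\bv$ on this ray is an axis. For a translation $h=(I,\bt)\in S$ we have $y(h)=\det(\bv,\bt)/\|\bv\|^2\ge0$.
\end{proof}

\subsection{The linear parts along an axis}

\begin{lem}\label{lem:z}
Let $\bv$ be an axis. There is an injective homomorphism $z\colon G\to\Z$ such that $z(A)$ and $\mu(g)$ have the same sign, positive, zero or negative, for all $g=(A,\ba)\in S$. If $\bv$ is rational, then $\lambda=1$ on $S$.
\end{lem}
\begin{proof}
The functions $\lambda$ and $u$ depend only on the linear part, so we regard them as functions on $G$.

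Suppose $\bv$ is rational, and scale it to have coprime integer entries. For $A\in G$, both $A\bv=\lambda(A)^{-1}\bv$ and $A^{-1}\bv=\lambda(A)\bv$ are integer vectors. So $\lambda(A)$ and its inverse are positive integers, and $\lambda(A)=1$. By~\eqref{eq:tri}, $u\colon G\to\R$ is now an injective homomorphism. Take $z(A)\coloneqq\|\bv\|^2u(A)=\bv^\top A\bv^\perp\in\Z$.

Suppose $\bv$ is irrational. If $\lambda(A)=1$, then the integer matrix $A-I$ annihilates $\bv$, which forces $A=I$. So the homomorphism $\log\lambda\colon G\to\R$ is injective. Its image is discrete, because $\lambda(A)+\lambda(A)^{-1}=\tr A$ is an integer. The image therefore lies in $\delta\Z$ for some $\delta>0$. Take $z\coloneqq\delta^{-1}\log\lambda$.
\end{proof}

\subsection{The criterion}\label{sec:criterion}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
For any axis and any $c\in\R$, the function $f=y-c\mu$ satisfies $f(e)=0$ and
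\begin{equation}\label{eq:cocycle}
f(gh)=f(g)+\lambda(g)f(h)\qquad\text{for all }g,h\in S.
\end{equation}
Indeed, multiplying two matrices~\eqref{eq:tri} shows that $y$ and $\lambda-1$ obey this rule. So does $u$ when $\lambda=1$ on $S$, which holds for a rational axis by Lemma~\ref{lem:z}.

Suppose first that there is an obstruction, with $f$ as in~\eqref{eq:f} and $f(g_i)>0$. Since $\lambda>0$, the rule~\eqref{eq:cocycle} gives $f\ge0$ on all of $S$. Hence $f(g_ih)\ge f(g_i)>0=f(e)$ for every $h\in S$. So $g_i$ has no inverse in $S$.

Conversely, suppose that $S$ is not a group. We show that the axis $\bv$ given by Lemma~\ref{lem:cone} is an obstruction. Let $z$ be as in Lemma~\ref{lem:z}. Since $\mG$ is not a set of translations, $z(G)$ is a non-zero subgroup of $\Z$. The integers $z(A_i)$ generate it as a monoid, so one of them is positive. Thus some generators have $\mu>0$. Among these, choose $g_k$ to minimize $y/\mu$, and define $c$ and $f$ by~\eqref{eq:f}. Then $f(g_k)=0$.

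\emph{The function $f$ is non-negative at every generator.} If $\mu(g_i)>0$, then $f(g_i)\ge0$ by the choice of $k$. If $\mu(g_i)\le0$, put
\[
n\coloneqq z(A_k)\ge1,\qquad m\coloneqq-z(A_i)\ge0,\qquad h\coloneqq g_i^{\,n}g_k^{\,m}\in S.
\]
Since $z(A_i^nA_k^m)=0$ and $z$ is injective, $h$ is a translation. So $\mu(h)=0$ and $y(h)\ge0$. Using~\eqref{eq:cocycle} and $f(g_k)=0$, we get
\[
0\le y(h)=f(h)=\bigl(1+\lambda(g_i)+\dots+\lambda(g_i)^{n-1}\bigr)f(g_i).
\]
Hence $f(g_i)\ge0$.

\emph{The function $f$ is positive at some generator.} If not, then $f=0$ on $S$ by~\eqref{eq:cocycle}, that is, $y=c\mu$. In particular $y$ vanishes on the translations in $S$, so $T\subseteq\R\bv$. As $T\ne\{\bzer\}$, the axis is rational. Therefore $\lambda=1$ and $y=cu$ on $S$, and the matrices~\eqref{eq:tri} are unitriangular. For $g,h\in S$, the matrices of $gh$ and $hg$ can then differ only in the upper right entry, where the difference is
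\[
u(g)y(h)-u(h)y(g)=0.
\]
So $\mG$ is commuting unipotent, contrary to the hypothesis.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Extensions and obstacles}

The structural results of~\cite{Don25} also follow from the two lemmas of Section~\ref{sec:rays}. If $G$ is a group and $S$ is not, then $G$ has an axis. So $G$ embeds in $\Z$, and each of its elements has trace $\lambda+\lambda^{-1}\ge2$. Consequently $S$ is a group whenever $G$ is a group that is not cyclic or that contains a matrix of trace less than $2$. This accounts for the first two rows of Table~\ref{tbl:compare}.

Commuting unipotent sets do have to be excluded from Proposition~\ref{prop:main}. Let $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\be_1=(1,0)^\top$. The elements $(U,\bzer)$, $(U^{-1},\bzer)$ and $(I,\be_1)$ do not generate a group. Yet $y=0$ on $S$ for every axis, so there is no obstruction.

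The arguments in Steps~1 and~2 of Lemma~\ref{lem:cone} apply in every dimension. Suppose that the linear parts of a submonoid of $\Z^d\rtimes\GL(d,\Z)$ form a group, and that every closed convex cone preserved by this group is a subspace. Then the submonoid is a group. Step~3, however, is special to the plane. For example, $\SL(2,\Z)$ acts on the three-dimensional space of symmetric $2\times2$ matrices by $M\mapsto AMA^\top$. It preserves the positive semidefinite cone but fixes no ray.

Finally, the cone records only the directions of the translations in $S$. It does not tell us which lattice points belong to $T$, so our method does not settle the Semigroup Membership problem in $\SA$ discussed in~\cite[\S6]{Don25}.

\end{document}
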